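# Kähler hyperbolicity of moduli space via the Jacobian of a finite cover

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Teichmüller space
3. The Siegel metric of a covering
4. A good covering
5. Differentials on a degenerating surface
6. The period map is a uniform immersion
7. Curvature and volume

## 1. Introduction

Fix a surface $S$ of genus $g$ with $n$ punctures, and assume $N=3g-3+n>0$. Its moduli space $\mathcal M_{g,n}$ is an orbifold of complex dimension $N$, with universal cover the Teichmüller space $\mathrm{Teich}(S)$. A metric on $\mathcal M_{g,n}$ will mean a metric on $\mathrm{Teich}(S)$ invariant under the mapping class group.

McMullen showed that $\mathcal M_{g,n}$ is Kähler hyperbolic, a property it shares with the moduli space of abelian varieties. In this paper we deduce the first fact from the second, by sending a Riemann surface to the Jacobian of one well-chosen finite cover.

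**Definitions.** Following [Gr] and [Mc1], we call a Kähler metric $h$ on $M$ *Kähler hyperbolic* when four conditions hold:

1. its Kähler form has a bounded primitive on the universal cover $\widetilde M$;
2. it is complete, and $M$ has finite volume;
3. its sectional curvatures lie in a bounded interval; and
4. its injectivity radius on $\widetilde M$ has a positive lower bound.

We give a new proof of the main result of [Mc1]:

**Theorem 1.1 (McMullen).** *The moduli space $\mathcal M_{g,n}$ carries a Kähler hyperbolic metric $h$ comparable to the Teichmüller metric.*

**The metric.** A finite covering of $S$ determines a covering of each $X\in\mathrm{Teich}(S)$. Filling in its punctures gives a compact Riemann surface $\widehat X$, of genus $p$ say. The period matrix of $\widehat X$ defines a holomorphic map
$$\Pi:\mathrm{Teich}(S)\to\mathfrak H_p$$
to the Siegel upper halfspace. We take $h$ to be the pullback of the symmetric metric on $\mathfrak H_p$, and write $\|v\|_h=\|D\Pi(v)\|$.

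The Kähler form of $\mathfrak H_p$ has the bounded primitive $\frac14\operatorname{tr}(y^{-1}dx)$, where $\tau=x+iy$. So the condition for which [Mc1] develops quasifuchsian reciprocity holds here automatically. The other three conditions follow quickly from:

**Theorem 1.2 (Uniform immersion).** *There is a finite characteristic covering of $S$ such that*
$$\|D\Pi(v)\|\asymp\|v\|_T$$
*for all tangent vectors $v$ to $\mathrm{Teich}(S)$.*

Holomorphic bisectional curvature decreases on passing to complex submanifolds. Thus $h$ also inherits the following properties from $\mathfrak H_p$.

**Corollary 1.3.** *The metric in Theorem 1.1 can be taken to be real analytic, with nonpositive holomorphic bisectional curvature and with holomorphic sectional curvature bounded above by a negative constant.*

**Outline of the proof.** The Teichmüller norm tests a Beltrami differential $\mu$ against quadratic differentials on $X$. The norm $\|\mu\|_h$ tests it against squares of holomorphic 1-forms on $\widehat X$ (§3). We must show that these squares suffice, even as $X$ degenerates.

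In the limit, a quadratic differential on $X$ splits into a differential on a noded surface and a multiple of $dz^2/z^2$ on each neck (§5). On a suitable cover (§4), the first piece is a sum of squares by Noether's theorem. The second is, up to a bounded error, the square of a differential of the third kind. Theorem 1.2 follows (§6).

**Other proofs.** In [Mc1] the metric is built by modifying the Weil–Petersson metric with geodesic length functions. That proof requires a second-order estimate for lengths, a comparison of the $L^1$ and $L^2$ norms of quadratic differentials, and the reciprocity law. Liu, Sun and Yau [LSY] obtain complete Kähler metrics of bounded geometry from the asymptotics of the Weil–Petersson curvature.

Yeung [Ye] treats the Bergman and Kähler–Einstein metrics of uniformly squeezing domains. He uses elliptic estimates, together with a bound on the derivative of the Jacobian of a change of chart. Bounds of this last type are delicate in several variables. For example, $(z,w)\mapsto(z,\,w\exp\frac{z+1}{z-1})$ is a bounded embedding of the ball, but the logarithm of its Jacobian has unbounded hyperbolic gradient (compare [Zi]).

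The present argument needs none of these estimates. It makes no use of the Weil–Petersson metric, geodesic lengths or the Bergman kernel, and it rests on the classical theorems recalled in §2. On the other hand, the lower bound in Theorem 1.2 comes from compactness and is not effective.

**References.** The Jacobians of finite covers are compared with the Teichmüller metric in [Mc2], where the period maps are shown to contract most directions. Theorem 1.2 is a bound in the opposite sense. Its pointwise version is the classical infinitesimal Torelli theorem; see [CF] for the resulting metric on the nonhyperelliptic locus. Characteristic coverings adapted to all degenerations at once appear in the work of Looijenga [Lo] and Boggi [Bo] on level structures.

The bounded primitive on a Hermitian symmetric space, and its restriction to submanifolds, go back to Gromov [Gr]. Lemma 5.1 is a soft form of the decompositions in [Mas] and [Mc1, §4], and §7 follows the method of [Mc1, §8]. We prove what we need from these sources.

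**Notation.** We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$. Constants depend only on $S$ and its covering, except in §§5–6, where they may also depend on the sequence and the forms under discussion.

## 2. Teichmüller space

In this section we state the classical results used in the proof.

**The Teichmüller metric.** Let $Q(X)$ be the space of holomorphic quadratic differentials on $X$ with $\|\phi\|_1=\int_X|\phi|<\infty$. These have at worst simple poles at the punctures. A tangent vector $v$ at $X$ is represented by a Beltrami differential $\mu$, and pairs with $Q(X)$ by
$$\langle\phi,\mu\rangle=\int_X\phi(z)\mu(z)\,|dz|^2 .$$
We have
$$\|v\|_T=\max_{\|\phi\|_1=1}|\langle\phi,\mu\rangle|=\min\|\mu\|_\infty ,$$
where the minimum is over all representatives of $v$. This metric is complete, and by Royden's theorem it is the Kobayashi metric of $\mathrm{Teich}(S)$ [Ga].

**Bers balls.** Let $B\subset\mathbb C^N$ be the unit ball.

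**Proposition 2.1.** *For each $X\in\mathrm{Teich}(S)$ there is a holomorphic embedding $f:(B,0)\to(\mathrm{Teich}(S),X)$ such that $\|Df(\xi)\|_T\asymp|\xi|$ throughout $B$, with constants independent of $X$.*

*Proof.* The Bers embedding centered at $X$ realizes $\mathrm{Teich}(S)$ as a domain in an $N$-dimensional normed space, lying between the balls of radii $1/2$ and $3/2$ [Ga, Ch. 5]. Hence its Kobayashi metric is uniformly comparable to the norm on the ball of radius $1/4$. Any such norm is comparable to a Hermitian one, with constants depending only on $N$. ∎

We call $f$ a *Bers ball* at $X$.

**Plumbing.** Let $Z$ be a stable curve of genus $g$ with $n$ marked points and $r\ge0$ nodes. Let $Z^\circ$ be the complement of the nodes and marked points. Choose disjoint closed coordinate disks $|z_j|\le1$ and $|w_j|\le1$ about the two branches of the $j$th node, avoiding the marked points.

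For small $t\in(\mathbb C^*)^r$, delete the disks $|z_j|\le|t_j|$ and $|w_j|\le|t_j|$ from $Z^\circ$, and glue by $z_jw_j=t_j$. The result is a surface $Z_t\in\mathcal M_{g,n}$ containing $r$ *necks*
$$A_j=\{|t_j|<|z_j|<1\}.$$

**Theorem 2.2 (Compactness).** *The Deligne–Mumford space $\overline{\mathcal M}_{g,n}$ is compact. Near any $Z$ it has holomorphic orbifold coordinates $(s,t)\in\mathbb C^{N-r}\times\mathbb C^r$, centered at $Z$, in which $\mathcal M_{g,n}$ is the locus $t_1\cdots t_r\ne0$. The surface $Z_{s,t}$ is obtained from $Z_t$ by a quasiconformal deformation whose Beltrami coefficient is $O(|s|)$.*

See [DM], [Mas, §2], [Wol, §2] and [EM].

**Periods.** Let $Y$ be a compact Riemann surface of genus $p$, with a symplectic basis for its homology. Let $a_1,\dots,a_p$ be the normalized holomorphic 1-forms, and let $\tau$ be the period matrix. We give 1-forms the norm $\|a\|_2^2=\int_Y|a(z)|^2|dz|^2$. Then $\operatorname{Im}\tau$ is the Gram matrix of the forms $a_j$.

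**Theorem 2.3 (Ahlfors–Rauch).** *The period matrix is a holomorphic function on Teichmüller space, with derivative $d\tau_{jl}(\mu)=-2i\int_Y a_ja_l\,\mu$.*

**Theorem 2.4 (Max Noether).** *If $Y$ has genus at least $3$ and is not hyperelliptic, then every holomorphic quadratic differential on $Y$ is a sum of squares of holomorphic 1-forms.*

See [Nag, §4.1] and [ACGH, Ch. III, §2]. Noether's theorem is usually stated for products, but $4ab=(a+b)^2-(a-b)^2$.

## 3. The Siegel metric of a covering

In this section we establish the properties of $h$ that hold for any finite characteristic covering of $S$ of genus $p\ge1$. For the moment $h$ is only known to be semidefinite. Let $\omega$ be the associated $(1,1)$-form.

**Theorem 3.1 (Inherited bounds).** *The form $h$ is invariant under the mapping class group, and:*

1. *$\omega=d\theta$ for a 1-form $\theta$ satisfying $|\theta(v)|\le\frac12\sqrt p\,\|v\|_h$;*
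2. *$\|v\|_h\le p\,\|v\|_T$; and*
3. *for any Bers ball $f$, the coefficients of $f^*h$ have derivatives of each order bounded on $\frac12B$, uniformly in $f$.*

*Proof.* The space $\mathfrak H_p$ consists of the symmetric $p\times p$ matrices $\tau=x+iy$ with $y>0$. Its metric and Kähler form are
$$\tfrac14\operatorname{tr}(y^{-1}d\tau\,y^{-1}d\bar\tau)\qquad\text{and}\qquad\tfrac14\operatorname{tr}(y^{-1}dx\wedge y^{-1}dy).$$
The metric is complete, and $\mathrm{Sp}_{2p}(\mathbb R)$ acts transitively by holomorphic isometries. The Kähler form is the exterior derivative of
$$\tfrac14\operatorname{tr}(y^{-1}dx)=\tfrac14\operatorname{tr}(y^{-1/2}\,dx\;y^{-1/2}),$$
which has norm at most $\frac12\sqrt p$ by Cauchy–Schwarz. Pulling back by $\Pi$ gives (1).

Now let $\mu$ represent $v$, and use the same letter for its lift to $\widehat X$. The forms $e=y^{-1/2}a$ are an orthonormal basis of the holomorphic 1-forms on $\widehat X$, so Theorem 2.3 gives
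$$\|v\|_h^2=\sum_{j,l}\Big|\int_{\widehat X}e_je_l\,\mu\Big|^2. \tag{3.1}$$
This sum is the same for every orthonormal basis. Since the covering is characteristic, it does not depend on the marking of $X$. Thus $h$ is invariant. Each integral in (3.1) is bounded by $\|\mu\|_\infty$, which gives (2).

For (3), compose $\Pi\circ f$ with an element of $\mathrm{Sp}_{2p}(\mathbb R)$ to obtain a holomorphic map $F:B\to\mathfrak H_p$ with $F(0)=iI$. By (2), $F$ is uniformly Lipschitz, so its image lies in a fixed compact subset of $\mathfrak H_p$. Cauchy's estimates then bound all derivatives of $F$ on $\frac12B$. Since $f^*h$ is the pullback of the Siegel metric by $F$, (3) follows. ∎

Expanding a holomorphic 1-form $a$ on $\widehat X$ in the basis $e_j$, we also obtain from (3.1) the inequality
$$\Big|\int_{\widehat X}a^2\mu\Big|\le\|v\|_h\,\|a\|_2^2 . \tag{3.2}$$

## 4. A good covering

In this section we choose the covering. It must remain sufficiently nontrivial over every piece into which $S$ can degenerate.

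**Theorem 4.1 (Good covering).** *There is a finite characteristic covering of $S$ with the following property. Let $Y$ be a connected hyperbolic Riemann surface of finite area, and let $Y\to S$ be a topological embedding that is injective on $\pi_1$. Let $V$ be the compactification of a component of the induced covering of $Y$. Then:*

1. *$V$ has genus at least $3$ and is not hyperelliptic;*
2. *the covering is ramified at every point of $V$ over a puncture of $Y$; and*
3. *at least two points of $V$ lie over each puncture of $Y$.*

Call a finite group *large* if it has elements $\alpha,\beta$ such that $\alpha^{60}$ and $\beta^{60}$ do not commute.

**Lemma 4.2.** *If a compact connected Riemann surface $V$ has a large group $H$ of automorphisms, then $V$ has genus at least $3$ and is not hyperelliptic.*

*Proof.* A finite group of Möbius transformations is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. In each case its 60th powers lie in a single cyclic subgroup. This rules out genus $0$.

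If $V$ is hyperelliptic, then $H$ is a central extension of such a group. Its 60th powers lie in a central extension of a cyclic group, so they commute. This case includes genus $2$. Finally, in genus $1$ all 60th powers are translations. ∎

*Proof of Theorem 4.1.* Up to homeomorphism, $S$ contains only finitely many $\pi_1$-injective pairs of pants $P_1,\dots,P_q$. Choose free generators $\alpha_j,\beta_j$ for $\pi_1(P_j)\subset\pi_1(S)$. Since $\pi_1(S)$ is residually finite [He], it has a subgroup of finite index that omits all the commutators $[\alpha_j^{60},\beta_j^{60}]$.

Let $K$ be the intersection of all subgroups of this index. Then $K$ is characteristic, $G=\pi_1(S)/K$ is finite, and the fundamental group of *every* $\pi_1$-injective pair of pants has large image in $G$. We use the covering defined by $K$.

The deck group $H$ of $V$ over $Y$ is the image of $\pi_1(Y)$ in $G$. Since $Y$ contains a $\pi_1$-injective pair of pants $P$, the group $H$ is large, and (1) follows from Lemma 4.2.

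Given a puncture of $Y$, we may choose $P$ with a boundary curve $\gamma$ encircling it. The stabilizers of the points over this puncture are conjugate to the image of $\langle\gamma\rangle$ in $H$. This subgroup is nontrivial, because killing $\gamma$ makes $\pi_1(P)$ cyclic. It is proper, because $H$ is not cyclic. These two facts give (2) and (3). ∎

We fix this covering, and its deck group $G$, for the rest of the paper.

## 5. Differentials on a degenerating surface

In this section we fix a stable curve $Z$ and a sequence $X_k=Z_{t(k)}$ with $t(k)\to0$. We describe the quadratic differentials on $X_k$ and construct 1-forms on $\widehat X_k$. The index $k$ is suppressed in $t_j$ and $A_j$.

Cutting $X_k$ along the core circles of its necks identifies it, up to a set of measure zero, with
$$U_k=Z^\circ-\bigcup_j\{|z_j|\le|t_j|^{1/2}\}-\bigcup_j\{|w_j|\le|t_j|^{1/2}\}.$$
Every compact subset of $Z^\circ$ is eventually contained in $U_k$.

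**Quadratic differentials.** Let $\psi_j$ be equal to $dz_j^2/z_j^2=dw_j^2/w_j^2$ on the neck $A_j$, and to zero elsewhere on $X_k$. Then
$$\|\psi_j\|_1=2\pi\log(1/|t_j|)\to\infty .$$

**Lemma 5.1 (Splitting).** *Let $\phi_k\in Q(X_k)$ satisfy $\|\phi_k\|_1=1$. After passing to a subsequence, there exist $\phi\in Q(Z^\circ)$ and constants $c_{jk}$, with $\|c_{jk}\psi_j\|_1\le1$, such that*
$$\int_{U_k}\Big|\phi_k-\phi-\sum_jc_{jk}\psi_j\Big|\to0 .$$

*Proof.* Pass to a subsequence such that $\phi_k$ converges uniformly on compact subsets of $Z^\circ$. The limit $\phi$ is integrable by Fatou's lemma.

On $A_j$ we have a Laurent expansion
$$\phi_k=\big(c_{jk}+F^+(z_j)+F^-(w_j)\big)\,\psi_j ,$$
where $F^\pm$ are holomorphic on the unit disk and vanish at $0$. The constant $c_{jk}$ is the mean of $\phi_k/\psi_j$ over each circle $|z_j|=\text{const}$. Hence $\|c_{jk}\psi_j\|_1\le\int_{A_j}|\phi_k|\le1$, and in particular $c_{jk}\to0$.

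The differentials $\phi_k$ are uniformly bounded on the circles $|z_j|=1/2$ and $|w_j|=1/2$. Cauchy's estimates on these circles give $F^\pm(z)=O(|z|)$ for $|z|\le1/4$, uniformly in $k$. On the half-neck $|t_j|^{1/2}\le|z_j|\le1/4$ we have $|w_j|\le|z_j|$, and therefore
$$|\phi_k-c_{jk}\psi_j|=O\big(|dz_j|^2/|z_j|\big).$$
The other half-neck is symmetric. Near a marked point $z=0$ we likewise have $|\phi_k|=O(|dz|^2/|z|)$, by the maximum principle applied to $z\phi_k(z)$. Since $1/|z|$ is locally integrable, the lemma follows by dominated convergence. ∎

**The limiting cover.** The covering of $X_k$ restricts to a covering of $U_k$, which extends uniquely over $Z^\circ$. Let $W$ be its compactification, a finite union of compact Riemann surfaces. Since $Z$ is stable, each component of $U_k$ is $\pi_1$-injective in $X_k$. Thus Theorem 4.1 applies to every component of $W$.

The lifts of the necks join the points of $W$ over the nodes in *pairs*. There are only finitely many possibilities for the covering and the pairing, so after passing to a subsequence we may assume both are independent of $k$.

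Near a pair over the $j$th node there are coordinates $\zeta,\eta$ with $\zeta^m=z_j$ and $\eta^m=w_j$, where $m$ depends only on $j$. The surface $\widehat X_k$ is obtained from $W$ by plumbing each pair according to $\zeta\eta=\sigma$, with $\sigma^m=t_j$. Cutting along core circles identifies $\widehat X_k$ with the subsurface $W_k\subset W$ lying outside the disks $|\zeta|,|\eta|\le|\sigma|^{1/2}$.

Call a meromorphic 1-form on $W$ *regular* if its poles are simple and occur only at paired points, and its residues at the two points of each pair sum to zero.

**Lemma 5.2 (Approximation).** *For any regular form $a$, there are holomorphic 1-forms $a_k$ on $\widehat X_k$ with $\|a_k-a\|_{L^2(W_k)}\to0$.*

*Proof.* Near each paired point write $a=c\,d\zeta/\zeta+du$, with $u$ holomorphic and $u(0)=0$. Let $\delta=|\sigma|^{1/2}$. Replace $du$ by $d(\chi u)$, where $\chi$ is a smooth function with $\chi=0$ for $|\zeta|\le2\delta$, $\chi=1$ for $|\zeta|\ge3\delta$, and $|d\chi|=O(1/\delta)$.

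Since $d\zeta/\zeta=-d\eta/\eta$ on the neck and the residues are opposite, the result is a smooth closed 1-form $\alpha_k$ on $\widehat X_k$. The difference $\alpha_k-a$ is uniformly bounded and is supported in the disks $|\zeta|\le3\delta$. Thus $\|\alpha_k-a\|_{L^2(W_k)}\to0$. In particular the $(0,1)$-part of $\alpha_k$ tends to zero in $L^2$.

Now take the Hodge decomposition $\alpha_k=a_k+\bar b_k+df_k$, with $a_k$ and $b_k$ holomorphic. By Stokes' theorem, $\|\partial f_k\|_2=\|\bar\partial f_k\|_2$, and $\bar b_k$ is orthogonal to $\bar\partial f_k$. Hence
$$\|\alpha_k-a_k\|_2^2=\|b_k\|_2^2+2\|\bar\partial f_k\|_2^2\le2\,\|\alpha_k^{0,1}\|_2^2\to0 .\qquad∎$$

## 6. The period map is a uniform immersion

In this section we prove Theorem 1.2. The upper bound is part of Theorem 3.1. Suppose the lower bound fails, so there are tangent vectors $v_k$ at points $X_k$ with
$$\|v_k\|_T=1\qquad\text{and}\qquad\|v_k\|_h\to0. \tag{6.1}$$

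**Reduction to plumbing.** By Theorem 2.2, after passing to a subsequence, there are a stable curve $Z$ and suitably marked surfaces $X_k'=Z_{t(k)}$ such that $t(k)\to0$ and $d_T(X_k,X_k')\to0$.

Let $f_k$ be a Bers ball at $X_k$. Then $X_k'=f_k(u_k)$ with $u_k\to0$. Translate $v_k$ from $0$ to $u_k$ in this chart, obtaining a vector $v_k'$ at $X_k'$. By Proposition 2.1 and Theorem 3.1(3),
$$\|v_k'\|_T\asymp1\qquad\text{and}\qquad\|v_k'\|_h^2=\|v_k\|_h^2+O(|u_k|)\to0 .$$
So after rescaling we may assume that (6.1) holds with $X_k=Z_{t(k)}$, and use the notation of §5.

Choose $\mu_k$ representing $v_k$, and $\phi_k\in Q(X_k)$, such that
$$\|\mu_k\|_\infty=\|\phi_k\|_1=\langle\phi_k,\mu_k\rangle=1 .$$
For any regular form $a$ on $W$ we have
$$\int_{W_k}a^2\mu_k=o\big(1+\|a\|^2_{L^2(W_k)}\big). \tag{6.2}$$
Indeed, the forms $a_k$ of Lemma 5.2 satisfy this estimate by (3.2). Replacing $a_k$ by $a$ changes the integral by at most $\|a-a_k\|_2\,\|a+a_k\|_2$, with both norms taken on $W_k$.

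We now apply (6.2) to the two types of terms in Lemma 5.1.

**The thick part.** We claim that every $\phi\in Q(Z^\circ)$ satisfies
$$\int_{U_k}\phi\,\mu_k\to0. \tag{6.3}$$
The poles of $\phi$ are simple, and $dz^2/z=m^2\zeta^{m-2}d\zeta^2$ when $z=\zeta^m$. By Theorem 4.1(2), the pullback $\widehat\phi$ is therefore holomorphic on all of $W$. By Theorem 4.1(1) and Noether's theorem, it is a finite sum of squares of holomorphic 1-forms. These forms are regular and lie in $L^2(W)$, so (6.2) gives
$$|G|\int_{U_k}\phi\,\mu_k=\int_{W_k}\widehat\phi\,\mu_k\to0 .$$

**The necks.** We claim that for each $j$,
$$\langle\psi_j,\mu_k\rangle=o(\|\psi_j\|_1). \tag{6.4}$$
Form a graph with one edge for each pair of points over the $j$th node, and one vertex for each component of $W$ containing such a point. By Theorem 4.1(3), every vertex has valence at least two. So the graph contains an oriented simple cycle, of length $L\ge1$ say.

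The cycle enters and leaves each of its components at two distinct points. On each of these components, choose a differential of the third kind with residue $-1$ at the first point and $+1$ at the second. Extending by zero over the other components, we obtain a regular form $a$.

Up to a term integrable over $W$, the square $a^2$ equals $d\zeta^2/\zeta^2$ on the $2L$ coordinate disks of the cycle and vanishes elsewhere. Each of the $L$ corresponding necks covers $A_j$ with degree $m$, and on it $d\zeta^2/\zeta^2$ is the pullback of $\psi_j/m^2$. Hence
$$\int_{W_k}a^2\mu_k=\frac Lm\,\langle\psi_j,\mu_k\rangle+O(1)\qquad\text{and}\qquad\|a\|^2_{L^2(W_k)}=\frac Lm\,\|\psi_j\|_1+O(1).$$
Since $\|\psi_j\|_1\to\infty$, (6.4) follows from (6.2).

*Proof of Theorem 1.2 (Uniform immersion).* Split $\phi_k$ as in Lemma 5.1. Along a subsequence we obtain
$$1=\langle\phi_k,\mu_k\rangle=\int_{U_k}\phi\,\mu_k+\sum_jc_{jk}\langle\psi_j,\mu_k\rangle+o(1).$$
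Since $\|c_{jk}\psi_j\|_1\le1$, the right side tends to zero by (6.3) and (6.4). This contradiction proves the lower bound. ∎

## 7. Curvature and volume

In this section we check the remaining conditions for Kähler hyperbolicity.

**Theorem 7.1 (Bounded geometry).** *On $\mathrm{Teich}(S)$, the metric $h$ has bounded sectional curvature and injectivity radius bounded below.*

*Proof.* Let $f$ be a Bers ball at $X$. By Theorem 1.2, $f^*h$ is uniformly comparable to the Euclidean metric. By Theorem 3.1(3), its derivatives are uniformly bounded on $\frac12B$. Hence the Christoffel symbols and their derivatives are uniformly bounded there, and so is the curvature.

By the geodesic equation, the exponential map of $f^*h$ at $0$ is then defined on a ball of definite radius, with bounded second derivatives. Its derivative at $0$ is the identity, so it is an embedding on a smaller ball of definite radius. Since $f$ is injective, this bounds the injectivity radius at $X$ from below. ∎

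**Theorem 7.2 (Finite volume).** *The $h$-volume of $\mathcal M_{g,n}$ is finite.*

*Proof.* In the coordinates of Theorem 2.2, the surfaces $Z_{s,t}$ are parametrized by a product $D$ of disks and punctured disks. This family gives a holomorphic map from the universal cover of $D$ to $\mathrm{Teich}(S)$, which cannot expand the Kobayashi metric. By Theorem 3.1(2), the pullback of $h$ to $D$ is therefore bounded by a constant times the product of the hyperbolic metrics on the factors.

The product metric gives finite volume to the part of $D$ near the origin. By compactness of $\overline{\mathcal M}_{g,n}$, finitely many such regions cover $\mathcal M_{g,n}$. ∎

*Proof of Theorem 1.1.* Let $h$ be the pullback of the Siegel metric for the covering of Theorem 4.1. By Theorem 1.2, $h$ is positive definite and comparable to the Teichmüller metric, and hence complete. By Theorem 3.1, it is a Kähler metric on $\mathcal M_{g,n}$ whose Kähler form has a bounded primitive on $\mathrm{Teich}(S)$. Theorems 7.1 and 7.2 supply the remaining conditions. ∎

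## References

[ACGH] E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, *Geometry of Algebraic Curves, Vol. I*, Springer, 1985.

[Bo] M. Boggi, Galois coverings of moduli spaces of curves and loci of curves with symmetry, arXiv:1111.2372.

[CF] E. Colombo and P. Frediani, Siegel metric and curvature of the moduli space of curves, arXiv:0805.3425.

[DM] P. Deligne and D. Mumford, The irreducibility of the space of curves of given genus, *Publ. Math. IHÉS* **36** (1969), 75–109.

[EM] C. J. Earle and A. Marden, Holomorphic plumbing coordinates, *Contemp. Math.* **575** (2012), 41–52.

[Ga] F. P. Gardiner, *Teichmüller Theory and Quadratic Differentials*, Wiley, 1987.

[Gr] M. Gromov, Kähler hyperbolicity and $L_2$-Hodge theory, *J. Differential Geom.* **33** (1991), 263–292.

[He] J. Hempel, Residual finiteness of surface groups, *Proc. Amer. Math. Soc.* **32** (1972), 323.

[LSY] K. Liu, X. Sun and S.-T. Yau, Canonical metrics on the moduli space of Riemann surfaces I, II, *J. Differential Geom.* **68** (2004), 571–637; **69** (2005), 163–216.

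[Lo] E. Looijenga, Smooth Deligne–Mumford compactifications by means of Prym level structures, *J. Algebraic Geom.* **3** (1994), 283–293.

[Mas] H. Masur, The extension of the Weil–Petersson metric to the boundary of Teichmüller space, *Duke Math. J.* **43** (1976), 623–635.

[Mc1] C. T. McMullen, The moduli space of Riemann surfaces is Kähler hyperbolic, *Ann. of Math.* **151** (2000), 327–357.

[Mc2] C. T. McMullen, Entropy on Riemann surfaces and the Jacobians of finite covers, *Comment. Math. Helv.* **88** (2013), 953–964.

[Nag] S. Nag, *The Complex Analytic Theory of Teichmüller Spaces*, Wiley, 1988.

[Wol] S. A. Wolpert, The hyperbolic metric and the geometry of the universal curve, *J. Differential Geom.* **31** (1990), 417–472.

[Ye] S.-K. Yeung, Geometry of domains with the uniform squeezing property, *Adv. Math.* **221** (2009), 547–569.

[Zi] A. Zimmer, Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry, *J. Funct. Anal.* **281** (2021), 108992.
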